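\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vt}{\vartheta}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Mean-field limit to the Boussinesq equations\\ for point vortices with time-varying circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian point vortices are known to approximate the two-dimensional Navier--Stokes equations. We obtain the corresponding result for the Boussinesq equations, in which buoyancy creates vorticity. The Biot--Savart kernel is not regularized and no temperature gradient is computed: the circulation of a vortex is driven by the same Brownian motion as its position, and buoyancy appears as an It\^o correction. We first show that the particles never collide. We then prove the mean-field limit for all positive values of the viscosity and of the diffusivity, on any bounded time interval, at the rate $N^{-1/2}$ up to a power of $\log N$. This rate holds for the empirical measures and for all the trajectories at once. Lastly, by letting the noise depend on $N$, we reach the smooth solutions of the inviscid and partially dissipative equations at an algebraic rate.
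\end{abstract}

\section{Introduction}

Describing a planar fluid by a large number of point vortices is a classical idea, both in statistical mechanics and in numerical analysis. In the viscous case it goes back to Chorin \cite{Chorin}. On the torus $\T=\R^2/\mathbb{Z}^2$, the positions of the vortices obey
\begin{equation}\label{eq:chorin}
dX_i=\frac1N\sum_{j\neq i}\gamma_j\,K(X_i-X_j)\,dt+\sqrt{2\nu}\,dB_i,\qquad 1\le i\le N,
\end{equation}
where $K$ is the Biot--Savart kernel, the $B_i$ are independent Brownian motions and the \emph{circulations} $\gamma_j$ are constants. The convergence of \eqref{eq:chorin} to the Navier--Stokes equations was first proved with a regularized kernel \cite{MP,Goodman,Long}. For the exact kernel, which is of size $|x|^{-1}$ at the origin, it is due to Osada \cite{Osada} and to Fournier, Hauray and Mischler \cite{FHM}. Jabin and Wang \cite{JW} obtained the rate $N^{-1/2}$, which was made uniform in time in \cite{GLM}.\\

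Constant circulations are appropriate because vorticity is only transported and diffused. This is no longer the case when the fluid is heated. The basic model of thermal convection is the \emph{Boussinesq system}
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t\omega+\dv(u\,\omega)=\nu\Delta\omega+\partial_1\theta,\qquad u=K*\omega,\\
\partial_t\theta+\dv(u\,\theta)=\kappa\Delta\theta,
\end{cases}
\end{equation}
for the vorticity $\omega$ and the temperature $\theta$. The question addressed here is whether \eqref{eq:B} is also a mean-field limit of point vortices interacting through the exact kernel.

Vortex methods for buoyant flows have been in use since the works of Anderson \cite{Anderson} and of Ghoniem and Sherman \cite{GS}. New stochastic representations and Monte Carlo schemes were proposed in \cite{LQX,GQS}. To our knowledge, however, the theorems of \cite{Osada,FHM,JW} have had no counterpart for \eqref{eq:B}. The obstacle is the term $\partial_1\theta$. If the particles carry the temperature, one has to differentiate a sum of Dirac masses. If they carry its gradient, their weights are stretched by $\nabla u$, whose kernel is of size $|x|^{-2}$ and is not integrable.\\

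The same obstacle appears in the general theory of particles with \emph{time-varying weights}. When each weight solves an ordinary differential equation, the weighted empirical measure satisfies a transport equation with a source \cite{APD,PD}. This theory has been extended to singular forces and to discontinuous weight dynamics \cite{BCJ,BCH}. In these works the source is given by an integral kernel which is a function, whereas buoyancy would require the kernel $\partial_1\delta_0$.\\

We avoid the difficulty by using weights of infinite variation. Suppose that $\nu=\kappa$ and that the $i$-th vortex carries a temperature $\vt_i$. We keep \eqref{eq:chorin} and add the single equation
\begin{equation}\label{eq:rule}
d\gamma_i=-\frac{\vt_i}{\sqrt{2\nu}}\,dB_i^1,
\end{equation}
where $B_i^1$ is the horizontal component of $B_i$. A warm particle thus gains positive circulation when it is kicked to the left and negative circulation when it is kicked to the right, which creates an upward flow through a warm region. The covariation of $\gamma_i$ and $X_i$ is exactly the term $\partial_1\theta$. For linear equations, representing first-order terms by stochastic integrals is a classical device \cite{Stroock,FLLLT}. We show that it can be used in the singular interacting system, and that a variant with two populations covers the case $\nu\ne\kappa$.

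The resulting circulations are signed, unbounded and correlated with the noise, and the diffusion of $(X_i,\gamma_i)$ is degenerate. We therefore argue on the trajectories and do not use entropy. As in the study of moderately interacting particles \cite{FOS,ORT}, we write Duhamel's formula for mollified empirical measures, but here the mollification occurs only in the proof. The interaction below the mollification scale is controlled by It\^o's formula for the distance between two particles. Such a computation was used in expectation by Fournier and Jourdain \cite{FJ}. We apply it pathwise, on time intervals so short that each particle meets few others, and this is why no smallness condition is needed.\\

Section \ref{sec:model} introduces the two particle systems and contains the statements. Section \ref{sec:wp} excludes collisions. In Section \ref{sec:mfl}, we show that the mollified empirical measures almost solve \eqref{eq:B} and deduce the mean-field limit. Section \ref{sec:inviscid} deals with vanishing diffusion.

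\section{Presentation of the particle systems and main results}\label{sec:model}

We write $|x|$ for the distance from $x\in\T$ to the origin. Let $g\geq0$ solve $-\Delta g=\delta_0-1$, and let $K=(\partial_2g,-\partial_1g)$, with $K(0)=0$. Then $K*\eta$ is divergence free and $\curl(K*\eta)=\eta-\int\eta$.

We consider $N$ \emph{vortices}, with positions $X_i$ and circulations $\gamma_i$, and $N$ \emph{heat carriers}, with positions $Y_i$ and constant temperatures $\vt_i$. They define
\[
\omega^N=\frac1N\sum_{i=1}^N\gamma_i\,\delta_{X_i},\qquad
\theta^N=\frac1N\sum_{i=1}^N\vt_i\,\delta_{Y_i},\qquad
u^N(t,x)=\frac1N\sum_{j=1}^N\gamma_j(t)K(x-X_j(t)).
\]
For $\nu,\kappa>0$, the dynamics are
\begin{equation}\label{eq:micro}
\begin{cases}
dX_i=u^N(t,X_i)\,dt+\sqrt{2\nu}\,dB_i,\\[2pt]
dY_i=u^N(t,Y_i)\,dt+\sqrt{2\kappa}\,dW_i,\\[2pt]
\displaystyle d\gamma_i=-\frac{\Theta_i}{\sqrt{2\nu}}\,dB_i^1,\qquad \Theta_i=\sum_{j=1}^Nw_{ij}\,\vt_j .
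\end{cases}
\end{equation}
The $B_i$ are independent planar Brownian motions, and $w_{ij}$ is the share of the carrier $j$ attributed to the vortex $i$. We treat two cases together.

\medskip\noindent
\textbf{Model I} ($\nu=\kappa$). The vortices are the heat carriers: $Y_i=X_i$, $W_i=B_i$ and $w_{ij}=\delta_{ij}$. This is the pairwise system \eqref{eq:chorin}, \eqref{eq:rule}.

\medskip\noindent
\textbf{Model II} (any $\nu,\kappa$). The $2N$ Brownian motions are independent, and each carrier is shared among the vortices closest to it:
\[
w_{ij}=\frac{e^{-Nq(X_i-Y_j)}}{\sum_{k=1}^Ne^{-Nq(X_k-Y_j)}},\qquad q(x)=\sin^2(\pi x_1)+\sin^2(\pi x_2).
\]

In both models $\sum_iw_{ij}=1$. The word \emph{particle} refers to a vortex or a carrier, so that there are $N$ particles in Model I and $2N$ in Model II. The initial data $\omega_0,\theta_0\in C^\infty(\T)$ are sampled as follows.

\begin{hyp}\label{hyp}
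Let $(X,\gamma,\vt)$ be a random variable in $\T\times[-m_0,m_0]^2$ such that $X$ is uniformly distributed,
\[
\E[\gamma\,|\,X]=\omega_0(X),\qquad \E[\vt\,|\,X]=\theta_0(X),
\]
and $(X,\gamma)$ has a density conditionally on $\vt$. In Model I, the triples $(X_i(0),\gamma_i(0),\vt_i)$ are copies of $(X,\gamma,\vt)$. In Model II, the pairs $(X_i(0),\gamma_i(0))$ are copies of $(X,\gamma)$ and the pairs $(Y_i(0),\vt_i)$ are copies of $(X,\vt)$. These copies are independent of each other and of the Brownian motions.
\end{hyp}

\begin{example}
For any $\omega_0$ and $\theta_0$, one can take $\gamma=\omega_0(X)+U$ and $\vt=\theta_0(X)+U'$, where $X,U,U'$ are independent and $U,U'$ are uniform on a symmetric interval.
\end{example}

The existence of a density is only used to exclude collisions.

\begin{theorem}\label{th:wp}
Let $N\geq1$ and $\nu,\kappa>0$. Under Hypothesis \ref{hyp}, system \eqref{eq:micro} has a unique strong solution on $[0,\infty)$ along which, almost surely, no two particles ever meet.
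\end{theorem}

We say that events depending on $N$ hold \emph{with overwhelming probability} if their complements have probability $O(N^{-k})$ for every $k$. Let $\|\mu\|_{\BL}$ be the supremum of $\langle\mu,\varphi\rangle$ over $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1$. We measure the distance to a solution of \eqref{eq:B} by
\[
d_N(t)=\|\omega^N(t)-\omega(t)\|_{\BL}+\|\theta^N(t)-\theta(t)\|_{\BL}+\|u^N(t)-u(t)\|_{L^1}.
\]
We also compare the particles with the non-interacting processes
\[
d\bar X_i=u(t,\bar X_i)\,dt+\sqrt{2\nu}\,dB_i,\qquad d\bar Y_i=u(t,\bar Y_i)\,dt+\sqrt{2\kappa}\,dW_i,
\]
started from $X_i(0)$ and $Y_i(0)$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\nu,\kappa>0$, and let $(\omega,\theta)$ be a smooth solution of \eqref{eq:B} on $[0,T]$ with data $(\omega_0,\theta_0)$. Consider Model II, or Model I if $\nu=\kappa$, under Hypothesis \ref{hyp}. There is a constant $C$, independent of $N$, such that with overwhelming probability
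\[
\sup_{t\le T}\Big(d_N(t)+\max_{i\le N}|X_i(t)-\bar X_i(t)|+\max_{i\le N}|Y_i(t)-\bar Y_i(t)|\Big)\le C\,\frac{(\log N)^{27}}{\sqrt N}.
\]
\end{theorem}

It is classical that, for $\nu,\kappa>0$, smooth data give rise to a global smooth solution of \eqref{eq:B} (see for instance \cite{CD,FMT}). Hence $T$ is arbitrary.

\begin{rem}
The exponent $1/2$ is optimal, by the central limit theorem for $\frac1N\sum_i\gamma_i(0)$. In Model I the processes $(\bar X_i,\gamma_i,\vt_i)$ are independent and identically distributed, so that Theorem \ref{th:main} is a pathwise propagation of chaos. The case $\vt=0$ is the classical system \eqref{eq:chorin}, without cutoff.
\end{rem}

The last result allows the viscosity, the diffusivity, or both, to vanish in the limit.

\begin{theorem}\label{th:inviscid}
Let $(\omega,\theta)$ be a smooth solution on $[0,T]$ of \eqref{eq:B} with coefficients $\nu_*,\kappa_*\geq0$ and data $(\omega_0,\theta_0)$. Consider Model II, or Model I if $\nu_*=\kappa_*$, under Hypothesis \ref{hyp}, with
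\[
\nu=\nu_*+N^{-1/200},\qquad \kappa=\kappa_*+N^{-1/200}.
\]
There is a constant $C$ such that $\sup_{t\le T}d_N(t)\le CN^{-1/200}$ with overwhelming probability.
\end{theorem}

\begin{rem}
We have not tried to optimize the exponents $27$ and $1/200$. The results concern the periodic setting and the systems \eqref{eq:micro}. They say nothing about the convergence of the schemes of \cite{Anderson,GS,LQX,GQS}.
\end{rem}

\section{Well-posedness of the particle systems}\label{sec:wp}

We adapt the argument of D\"urr and Pulvirenti \cite{DP} for deterministic vortices, which combines a logarithmic Lyapunov function with the invariance of the Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{th:wp}]
Fix the temperatures. Let $(Z_a)$ be the list of the positions of all the particles, and let $D_a\in\{\nu,\kappa\}$ be their diffusion coefficients. The coefficients of \eqref{eq:micro} are smooth where the $Z_a$ are distinct, so there is a unique maximal strong solution. The $\gamma_i$ are stochastic integrals of bounded processes and cannot blow up.

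Fix $R,T>0$. For an initial state $z=((Z_a),(\gamma_i))$ with $\max_i|\gamma_i|<R$, let $S_\varepsilon$ be the first time at which $t=T$, or $\max_i|\gamma_i|\geq R$, or two particles are within distance $\varepsilon$. Let $\mathsf p_\varepsilon(z)$ be the probability that the last alternative occurs. It is nondecreasing in $\varepsilon$. By Hypothesis \ref{hyp}, it suffices to show that $\int\mathsf p_\varepsilon(z)\,dz\to0$ as $\varepsilon\to0$.

Set $\Phi=\sum_{a<b}g(Z_a-Z_b)$. Away from the origin we have $\Delta g=1$, $|\nabla g|=|K|\le C|x|^{-1}$ and $\nabla g\cdot K=0$. Thus the mutual interaction of $a$ and $b$ does not contribute to the drift of $g(Z_a-Z_b)$, and It\^o's formula gives
\begin{equation}\label{eq:Phi}
\E_z\Phi(S_\varepsilon)\le\Phi(z)+\E_z\int_0^{S_\varepsilon}\Psi\,dt,\qquad
\Psi=C_{N,R}\Big(1+\sum_{a,b,c\ \mathrm{distinct}}\frac1{|Z_a-Z_b|\,|Z_a-Z_c|}\Big).
\end{equation}
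Both $\Phi$ and $\Psi$ are integrable functions of the positions.

We now modify the drift without changing the process before $S_\varepsilon$. We replace $g$ by a smooth function equal to $g$ on $\{|x|\geq\varepsilon\}$, still omitting self-interactions. We replace $\gamma_j$ by $\chi(\gamma_j)$, where $\chi$ is smooth, $4R$-periodic and equal to the identity on $[-R,R]$. Taking the $\gamma_i$ modulo $4R$, we obtain an equation with smooth coefficients on a torus. Its generator is
\[
\mathcal L=\sum_a\big(b_a\cdot\nabla_{Z_a}+D_a\Delta_{Z_a}\big)+\sum_i\Big(\frac{\Theta_i^2}{4\nu}\,\partial_{\gamma_i}^2-\Theta_i\,\partial_{X_i^1}\partial_{\gamma_i}\Big),
\]
where $\dv_{Z_a}b_a=0$ and $\Theta_i$ does not depend on the circulations. Hence $\int\mathcal Lf=0$ for every smooth $f$. Since the semigroup preserves smoothness, the Lebesgue measure is invariant. Integrating \eqref{eq:Phi} in $z$, we find
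\[
\inf_{0<|x|\le\varepsilon}g(x)\int\mathsf p_\varepsilon(z)\,dz\le\int\Phi+T\int\Psi .
\]
The right-hand side does not depend on $\varepsilon$, and $g(x)\to+\infty$ as $x\to0$.
\end{proof}

\section{The mean-field limit}\label{sec:mfl}

\subsection{Mollified empirical measures}

In order to prepare both Theorems \ref{th:main} and \ref{th:inviscid}, we let $\nu$ and $\kappa$ depend on $N$. We fix $T$ and $D_0$, and we assume that for some $L=L_N$
\begin{equation}\label{eq:L}
\log N\le L\le N^{1/200},\qquad L^{-1}\le\nu,\kappa\le D_0 .
\end{equation}
We set
\[
\ell=L^3N^{-1/2},\qquad \delta=L^{24}\ell=L^{27}N^{-1/2}\le L^{-73}.
\]
Until Section \ref{sec:conv}, the constants $C,c>0$ depend only on $T$, $D_0$, $m_0$, $\omega_0$ and $\theta_0$. We always take $N$ large. An event of probability at least $1-N^Ce^{-cL^2}$ holds with overwhelming probability.

Let $P_\tau=e^{\tau\Delta}$, let $p_\tau$ be its kernel, and let $K_\tau=P_\tau K=\int_\tau^\infty(\partial_2p_s,-\partial_1p_s)\,ds$. Since $p_\tau$ is a periodized Gaussian, we have for bounded $\tau>0$ and $0\le k\le 3$
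\begin{gather}
|\nabla^kp_\tau(x)|\le C(|x|+\sqrt\tau)^{-2-k},\qquad |\nabla^kK_\tau(x)|\le C(|x|+\sqrt\tau)^{-1-k},\label{eq:K1}\\
p_\tau(x)\le2e^{-|x|^2/(8\tau)}p_{2\tau}(x),\qquad |K(x)-K_\tau(x)|\le C|x|^{-1}e^{-c|x|^2/\tau}.\label{eq:K2}
\end{gather}
Note also that $K_\tau(0)=0$. We use the two norms
\[
\|\sigma\|_{-1}=\sup\{\langle\sigma,\varphi\rangle:\ \|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\le1\},\qquad
\|\sigma\|_*=\|K*\sigma\|_\infty+\Big|\int\sigma\Big|.
\]
As $\sigma=\curl(K*\sigma)+\int\sigma$ and $K\in L^1$, they satisfy $\|\sigma\|_{-1}\le\|\sigma\|_*\le C\|\sigma\|_\infty$.

We follow four measures of the form $\mu=\frac1N\sum_ia_i\delta_{Z_i}$. Each has a diffusion coefficient $D$ and a limiting initial value $\mu^0$:
\[
\begin{array}{c|cccc}
\mu&\rho^X&\rho^Y&\theta^N&\omega^N\\ \hline
Z_i&X_i&Y_i&Y_i&X_i\\
a_i&1&1&\vt_i&\gamma_i\\
D&\nu&\kappa&\kappa&\nu\\
\mu^0&1&1&\theta_0&\omega_0
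\end{array}
\]
The letter $\rho$ stands for $\rho^X$ or $\rho^Y$. We write $\mu_\ell=P_{\ell^2}\mu$, abbreviate $\omega_\ell=P_{\ell^2}\omega^N$ and $\theta_\ell=P_{\ell^2}\theta^N$, and set $u_\ell=K*\omega_\ell$. The \emph{residual} $E^\mu$ is defined by
\begin{equation}\label{eq:mild}
\mu_\ell(t)=P_{Dt}\mu^0-\int_0^tP_{D(t-s)}\dv(u_\ell\,\mu_\ell)\,ds+\Big[\int_0^tP_{\nu(t-s)}\partial_1\theta_\ell\,ds\Big]+E^\mu(t).
\end{equation}
Here and in \eqref{eq:ito} below, the term in square brackets is present only for $\mu=\omega^N$. All the terms of \eqref{eq:mild} are continuous in time with values in $C^\infty(\T)$. Without the residuals $E^\omega$ and $E^\theta$, the pair $(\omega_\ell,\theta_\ell)$ would solve \eqref{eq:B} exactly. The next three subsections are devoted to the following statement, which does not involve the limit solution.

\begin{prop}\label{prop}
Assume \eqref{eq:L} and Hypothesis \ref{hyp}. With overwhelming probability, the following bounds hold on $[0,T]$:
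\begin{enumerate}[(i)]
\item $\max_i|\gamma_i|\le L^8$ and $\|\theta_\ell\|_\infty\le C$;
\item $\int_0^T|u^N-u_\ell|(s,Z(s))\,ds\le C\delta$ for the trajectory $Z$ of every particle;
\item $\|E^\omega\|_*+\|E^\theta\|_*\le C\delta$ and $\|E^\theta\|_\infty\le CL^{-2}$.
\end{enumerate}
\end{prop}

We first work before the stopping time
\[
S=T\wedge\inf\Big\{t\geq0:\ \|\rho^X_\ell-1\|_\infty\geq\tfrac12\ \text{ or }\ \|\rho^Y_\ell-1\|_\infty\geq\tfrac12\ \text{ or }\ \max_i|\gamma_i|\geq L^8\Big\},
\]
and we show at the end that $S=T$.

\subsection{Local distribution of the particles}

\begin{lemma}\label{lem:geom}
At every time $t<S$, the following properties hold.
\begin{enumerate}[(a)]
\item Let $r\geq\ell$. A ball of radius $r$ contains at most $CNr^2$ particles, and for all $x$
\begin{equation}\label{eq:sums}
\int\frac{\rho(dy)}{(|x-y|+r)^m}\le
\begin{cases}CL&\text{if }m=1,2,\\ Cr^{2-m}&\text{if }3\le m\le6.\end{cases}
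\end{equation}
\item $\|u_\ell\|_\infty+\|\nabla u_\ell\|_\infty\le CL^9$.
\item $w_{ij}\le N^{-10}$ whenever $|X_i-Y_j|\geq7\ell$, and $\max_i|\Theta_i|\le CL^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P_\tau\rho\le3/2$ for all $\tau\geq\ell^2$, and $p_{r^2}\geq cr^{-2}$ on $\{|x|\le r\}$. This bounds the number of particles in a ball, and \eqref{eq:sums} follows by summing over dyadic annuli. Point (b) follows from \eqref{eq:K1}, \eqref{eq:sums} and $|\gamma_i|\le L^8$.

Point (c) is obvious in Model I. In Model II, every point $x$ lies within $4\ell$ of some vortex. Otherwise \eqref{eq:K2} would give $\rho^X_\ell(x)\le2e^{-2}P_{2\ell^2}\rho^X(x)\le3e^{-2}<1/2$. Since $4|x|^2\le q(x)\le\pi^2|x|^2$, we obtain for $|X_i-Y_j|\geq7\ell$
\[
w_{ij}\le e^{-(196-16\pi^2)N\ell^2}\le e^{-L^6}\le N^{-10}.
\]
By (a), at most $CN\ell^2=CL^6$ carriers are within $7\ell$ of $X_i$, which bounds $\Theta_i$.
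\end{proof}

\subsection{Control of close encounters}

The difference $u^N-u_\ell$ is unbounded, but its time averages along trajectories are small. Let $t_n=n\ell^2$ and $J_n=[t_n,t_{n+1}]\cap[0,S]$.

\begin{lemma}\label{lem:near}
With overwhelming probability, for every particle $Z$ and every $n$,
\[
\int_{J_n}|u^N-u_\ell|(s,Z(s))\,ds\le CL^{12}\ell^3 .
\]
\end{lemma}

\begin{proof}
Fix a function $f$ which is smooth on $\T\setminus\{0\}$ and equals $|x|$ for $|x|\le1/4$. It is Lipschitz, and $\Delta f\geq|x|^{-1}-C$ away from the origin. Let $Z$ be a particle with diffusion coefficient $D$, and let $X_j$ be a vortex other than $Z$. They never meet, so It\^o's formula gives
\begin{equation}\label{eq:dist}
(D+\nu)\int_{t_n}^t\Delta f(Z-X_j)\,ds=f(Z-X_j)\Big|_{t_n}^t-\int_{t_n}^t\nabla f(Z-X_j)\cdot\big(u^N(Z)-u^N(X_j)\big)\,ds-\mathcal N(t),
\end{equation}
where $\mathcal N$ is a martingale vanishing at $t_n$, with quadratic variation at most $C(t-t_n)$. By the exponential martingale inequality and a union bound, with overwhelming probability all these martingales and all the Brownian motions oscillate by at most $L\ell$ on each interval $[t_n,t_{n+1}]$ with $t_n\le T$. We argue on this event.

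Fix $n$ with $t_n<S$. For $t\in J_n$, let $V(t)$ be the maximum over all particles $Z$ of $\int_{t_n}^t|u^N(s,Z(s))|\,ds$. Suppose that $V(t)\le\ell$. Then no particle moves by more than $CL\ell$ during $[t_n,t]$. The right-hand side of \eqref{eq:dist} is thus at most $CL\ell$, and since $\nu\geq1/L$,
\begin{equation}\label{eq:pair}
\int_{t_n}^t\frac{ds}{|Z-X_j|}\le CL^2\ell .
\end{equation}
We have $(u^N-u_\ell)(Z)=\frac1N\sum_j\gamma_j(K-K_{\ell^2})(Z-X_j)$, and $Z$ does not act on itself. A vortex which comes within $L\ell$ of $Z$ during $[t_n,t]$ was within $CL\ell$ of it at time $t_n$. By Lemma \ref{lem:geom}, there are at most $CNL^2\ell^2$ such vortices, and we treat them with \eqref{eq:K2} and \eqref{eq:pair}. For the other ones, \eqref{eq:K2} gives $|K-K_{\ell^2}|\le C\ell^{-1}e^{-cL^2}\le\ell$. Therefore
\[
\int_{t_n}^t|u^N-u_\ell|(s,Z(s))\,ds\le\frac{L^8}{N}\cdot CNL^2\ell^2\cdot L^2\ell+L^8\ell^3\le CL^{12}\ell^3 .
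\]
With Lemma \ref{lem:geom}(b), this yields $V(t)\le CL^9\ell^2+CL^{12}\ell^3\le\ell/2$. Since $V$ is continuous and $V(t_n)=0$, the assumption $V\le\ell$ holds on all of $J_n$.
\end{proof}

\subsection{Estimates on the residuals}

We need a standard chaining bound.

\begin{lemma}\label{lem:chain}
Let $\xi$ be a continuous random field on $[0,T]\times\T$ and let $V\geq1/N$. Assume that for all $z\ne z'$ and $r>0$,
\[
\Prob(|\xi(z)|>r)\le2e^{-r^2/(2V)},\qquad \Prob(|\xi(z)-\xi(z')|>r)\le2e^{-r^2/(2N^{10}|z-z'|)}.
\]
Then $\sup|\xi|\le L\sqrt V$ with overwhelming probability.
\end{lemma}

\begin{proof}
Consider the dyadic grids of levels $n\geq n_0$, where $N^{40}\le2^{n_0}<2N^{40}$. On the grid of level $n_0$ we have $|\xi|\le L\sqrt V/2$, except with probability $CN^{120}e^{-L^2/8}$. All the increments between neighbours of level $n$ are at most $2^{-n/4}$, except with probability $C8^n\exp(-c2^{n/2}N^{-10})$. The sum of these probabilities is $O(N^{-k})$ for every $k$, and $\sum_{n\geq n_0}2^{-n/4}\le CN^{-10}$.
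\end{proof}

\begin{lemma}\label{lem:res}
With overwhelming probability, for all $t\le S$, we have $\|E^\mu(t)\|_*\le C\delta$ for the four measures $\mu$, and $\|E^\mu(t)\|_\infty\le CL^{-2}$ for $\mu=\rho^X,\rho^Y,\theta^N$.
\end{lemma}

\begin{proof}
Let $\Theta^N=\frac1N\sum_i\Theta_i\delta_{X_i}$. For a smooth function $\varphi(s,y)$, the covariation of $\gamma_i$ and $\varphi(s,X_i)$ is $-\Theta_i\,\partial_1\varphi(s,X_i)\,ds$. Hence
\begin{equation}\label{eq:ito}
d\langle\mu,\varphi\rangle=\langle\mu,\partial_s\varphi+D\Delta\varphi+u^N\cdot\nabla\varphi\rangle\,ds-\big[\langle\Theta^N,\partial_1\varphi\rangle\,ds\big]+\frac1N\sum_i\big(\sqrt{2D}\,a_i\nabla\varphi(Z_i)\cdot d\beta_i+\varphi(Z_i)\,da_i\big),
\end{equation}
where $\beta_i$ is the Brownian motion driving $Z_i$. Fix $(t,x)$ and take
\[
\varphi(s,y)=p_\tau(x-y),\qquad \tau=\tau(s)=\ell^2+D(t-s),
\]
so that $\partial_s\varphi+D\Delta\varphi=0$. Let $M(t,x)$ be the integral over $[0,t\wedge S]$ of the last term of \eqref{eq:ito}. Comparing with \eqref{eq:mild}, we get $E^\mu=I+M+R_1+R_2+R_3$ for $t\le S$, where
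\begin{align*}
I&=P_{Dt}\big(\mu_\ell(0)-\mu^0\big),&
R_1&=-\int_0^t\dv P_\tau\big((u^N-u_\ell)\mu\big)\,ds,\\
R_2&=-\int_0^t\dv P_{D(t-s)}\big(P_{\ell^2}(u_\ell\mu)-u_\ell\mu_\ell\big)\,ds,&
R_3&=\int_0^t\partial_1P_\tau(\Theta^N-\theta^N)\,ds .
\end{align*}
The term $R_3$ is present only for $\mu=\omega^N$, and it vanishes in Model I.

\medskip\noindent\emph{The initial term.}
By Hypothesis \ref{hyp}, $(\mu_\ell(0)-P_{\ell^2}\mu^0)(x)$ is an average of $N$ independent centred variables, whose absolute values and variances are at most $C\ell^{-2}$. By Bernstein's inequality, it exceeds $L^{-2}$ in absolute value with probability at most $2e^{-cL^2}$. After convolution with $K$, the variables are bounded by $C/\ell$ and have variance at most $CL$. Their average then exceeds $L^2N^{-1/2}$ with probability at most $Ce^{-cL^2}$. The same holds for the integral over $\T$. These fields are $N^2$-Lipschitz, so a union bound over a fine grid makes the estimates uniform in $x$. Moreover $\|P_{\ell^2}\mu^0-\mu^0\|_\infty\le C\ell$, and $P_{Dt}$ does not increase our norms. Thus $\|I\|_\infty\le CL^{-2}$ and $\|I\|_*\le C\delta$.

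\medskip\noindent\emph{The stochastic term.}
If $\mu\neq\omega^N$, the weights are constant and bounded. By \eqref{eq:K1} and \eqref{eq:sums}, the stochastic integral $M(t,x)$ has quadratic variation at most
\[
\frac CN\int_0^{t\wedge S}\!\!\int D\,|\nabla p_\tau(x-y)|^2\rho(dy)\,ds\le\frac CN\int_0^t\frac{D\,ds}{\tau^2}\le\frac C{N\ell^2}=CL^{-6}.
\]
For each of the four measures, $K*M$ is the same integral as $M$ with $K_\tau$ in place of $p_\tau$. We have $|a_i|\le L^8$ and $\Theta_i^2/\nu\le CL^{13}$, so its quadratic variation is at most
\[
\frac CN\int_0^{t\wedge S}\!\!\int\big(DL^{16}|\nabla K_\tau|^2+L^{13}|K_\tau|^2\big)(x-y)\,\rho(dy)\,ds\le\frac CN\int_0^t\Big(\frac{DL^{16}}\tau+L^{14}\Big)ds\le\frac{CL^{17}}N .
\]
Finally, $\int M(t,x)\,dx=\frac1N\sum_i(a_i(t\wedge S)-a_i(0))$ has quadratic variation at most $CL^{13}/N$.

In these three cases, the integrands and their first derivatives in $z=(t,x)$ are bounded by $N^3$. The difference between the values at $z$ and $z'$ is therefore a stochastic integral with quadratic variation at most $N^{10}|z-z'|$. The fields have continuous versions, and the exponential martingale inequality allows us to apply Lemma \ref{lem:chain} to each component. We obtain $\|M\|_*\le CL^{10}N^{-1/2}\le\delta$, and $\|M\|_\infty\le CL^{-2}$ if $\mu\ne\omega^N$.

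\medskip\noindent\emph{The term $R_1$.}
Let $t_n<t$ and $\tau_n=\tau(t_n)$. For $s\in J_n\cap[0,t]$ we have $\tau_n\le(1+D_0)\tau(s)$. We saw in the proof of Lemma \ref{lem:near} that $|Z_i(s)-Z_i(t_n)|\le CL\ell\le CL\sqrt{\tau(s)}$. Hence, by \eqref{eq:K1},
\[
|\nabla p_{\tau(s)}(x-Z_i(s))|\le CL^3\big(|x-Z_i(t_n)|+\sqrt{\tau_n}\big)^{-3}.
\]
We integrate in time with Lemma \ref{lem:near}, then sum over $i$ with \eqref{eq:sums}:
\[
\|R_1\|_\infty\le CL^8\cdot L^3\cdot L^{12}\ell\sum_{t_n<t}\frac{\ell^2}{\sqrt{\tau_n}}\le CL^{23}\ell\,\Big(\ell+\int_0^t\frac{ds}{\sqrt{Ds}}\Big)\le C\delta .
\]

\medskip\noindent\emph{The term $R_2$.}
By \eqref{eq:K2}, $|x|\,p_{\ell^2}(x)\le C\ell\,p_{2\ell^2}(x)$. Consequently,
\[
|P_{\ell^2}(u_\ell\mu)-u_\ell\mu_\ell|(x)\le L^8\|\nabla u_\ell\|_\infty\int|x-y|\,p_{\ell^2}(x-y)\,\rho(dy)\le CL^{17}\ell .
\]
As $\int_0^t\|\nabla p_{Ds}\|_{L^1}\,ds\le CL$, we get $\|R_2\|_\infty\le CL^{18}\ell\le\delta$.

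\medskip\noindent\emph{The term $R_3$.}
Since $\sum_iw_{ij}=1$,
\[
\partial_1P_\tau(\Theta^N-\theta^N)(x)=\frac1N\sum_{i,j}w_{ij}\,\vt_j\big(\partial_1p_\tau(x-X_i)-\partial_1p_\tau(x-Y_j)\big).
\]
If $|X_i-Y_j|<7\ell$, the last difference is at most $C\ell(|x-Y_j|+\sqrt\tau)^{-4}$. By \eqref{eq:sums}, these pairs contribute at most $C\ell/\tau$. By Lemma \ref{lem:geom}(c), the other pairs contribute at most $CN^{-9}\ell^{-3}\le\ell$. As $\int_0^t\tau^{-1}ds\le CL^2$, we get $\|R_3\|_\infty\le CL^2\ell\le\delta$.

The lemma follows, because $\|\cdot\|_*\le C\|\cdot\|_\infty$ and $\delta\le L^{-2}$.
\end{proof}

It remains to remove the stopping time. Incompressibility is used here to keep the densities close to $1$.

\begin{proof}[Proof of Proposition \ref{prop}]
Up to time $S$, the quadratic variation of $\gamma_i$ is at most $CL^{13}$. With overwhelming probability we thus have $\max_i|\gamma_i|\le L^8/2$ on $[0,S]$, together with the conclusions of Lemmas \ref{lem:near} and \ref{lem:res}.

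Set $y=\rho_\ell-1-E^\rho$ and $G=u_\ell E^\rho$. Since $\dv u_\ell=0$, equation \eqref{eq:mild} means that
\[
\partial_ty+u_\ell\cdot\nabla y-D\Delta y=-\dv G,\qquad y(0)=0 .
\]
Before $S$, we have $\|G\|_\infty\le CL^9$ and $\|G\|_{-1}\le CL^9\delta$. It follows that
\[
\|\dv P_\tau G\|_\infty\le C\min\big(\tau^{-1/2}\|G\|_\infty,\ \tau^{-1}\|G\|_{-1}\big)\le C\tau^{-3/4}L^9\delta^{1/2}.
\]
Divide $[0,S]$ into at most $CL^{19}$ intervals of length at most $h=c_0L^{-19}$, where $c_0$ is a small constant. On one of them, starting at $t_*$, write $y=y_1+y_2$, where $y_1$ solves the homogeneous equation with $y_1(t_*)=y(t_*)$. The maximum principle gives $\|y_1\|_\infty\le\|y(t_*)\|_\infty$. On the other hand, $y_2(t)=-\int_{t_*}^t\dv P_{D(t-s)}(u_\ell y_2+G)\,ds$, whence
\[
\sup\|y_2\|_\infty\le CL^9(hL)^{1/2}\sup\|y_2\|_\infty+CL^{10}\delta^{1/2},
\]
the suprema being taken over the interval. The first term is absorbed if $c_0$ is small. Each interval therefore increases $\|y\|_\infty$ by at most $CL^{10}\delta^{1/2}$, and $\|y\|_\infty\le CL^{29}\delta^{1/2}\le CL^{-7}$ on $[0,S]$.

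We conclude that $\|\rho_\ell-1\|_\infty\le CL^{-2}$ on $[0,S]$. None of the three thresholds defining $S$ is reached at time $S$, so $S=T$ by continuity. Point (i) follows, since $|\theta_\ell|\le m_0\rho^Y_\ell$. Point (ii) is obtained by summing Lemma \ref{lem:near} over $n$, and point (iii) is Lemma \ref{lem:res}.
\end{proof}

\subsection{Convergence to the Boussinesq equations}\label{sec:conv}

The rest of the argument is deterministic. We work on the event of Proposition \ref{prop}, and the constants may now depend on the solution $(\omega,\theta)$ and on the coefficients of its equation. Set
\[
v=u_\ell-u,\qquad \sigma=\theta_\ell-\theta .
\]
By Proposition \ref{prop}(i) and \eqref{eq:K2},
\[
\|\omega^N-\omega_\ell\|_{\BL}+\|\theta^N-\theta_\ell\|_{\BL}+\|u^N-u_\ell\|_{L^1}\le CL^8\ell .
\]
Moreover $\omega_\ell-\omega=\curl v+\int E^\omega$. Hence
\begin{equation}\label{eq:dN}
d_N\le C\delta+2\|v\|_{L^1}+\min\big(\|\sigma\|_{-1},\|\sigma\|_{L^2}\big).
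\end{equation}
We will also use the identity $\dv(b\,\eta)=\curl\dv(b\otimes b)$, valid for smooth $\eta$ and $b=K*\eta$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $L=\log N$, so that \eqref{eq:L} holds for large $N$. Subtracting Duhamel's formula for \eqref{eq:B} from \eqref{eq:mild}, we obtain
\begin{align*}
v(t)&=K*E^\omega(t)-\int_0^tK_{\nu(t-s)}*\curl\dv(u_\ell\otimes u_\ell-u\otimes u)\,ds+\int_0^t\partial_1K_{\nu(t-s)}*\sigma\,ds,\\
\sigma(t)&=E^\theta(t)-\int_0^tP_{\kappa(t-s)}\dv(u\,\sigma+v\,\theta_\ell)\,ds .
\end{align*}
Let $e=\|v\|_\infty+\|\sigma\|_{-1}$. By \eqref{eq:K1}, $\|\nabla K_\tau\|_{W^{1,1}}\le C\tau^{-1/2}$. The integrands in the first line are thus bounded in $L^\infty$ by $C(t-s)^{-1/2}(e+e^2)$. For the second line, let $\|\varphi\|_{W^{1,1}}\le1$. Then
\[
|\langle u\sigma+v\theta_\ell,\nabla P_\tau\varphi\rangle|\le\|\sigma\|_{-1}\|u\cdot\nabla P_\tau\varphi\|_{W^{1,1}}+\|v\|_\infty\|\theta_\ell\|_\infty\le C\tau^{-1/2}e .
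\]
Altogether,
\[
e(t)\le C\delta+C\int_0^t\frac{e(s)+e(s)^2}{\sqrt{t-s}}\,ds .
\]
As long as $e\le1$, we insert this inequality into itself once and apply Gronwall's lemma, which gives $e\le C\delta$. Since $e$ is continuous and $\delta\to0$, this bound holds on $[0,T]$. By \eqref{eq:dN}, $d_N\le C\delta$.

We turn to the trajectories, which we lift to $\R^2$. The Brownian motions cancel, and
\[
|X_i(t)-\bar X_i(t)|\le\int_0^T|u^N-u_\ell|(s,X_i)\,ds+\int_0^T\|v\|_\infty\,ds+\int_0^t\|\nabla u\|_\infty|X_i-\bar X_i|\,ds .
\]
By Proposition \ref{prop}(ii) and the bound on $e$, the first two terms are at most $C\delta$, uniformly in $i$. Gronwall's lemma gives $|X_i-\bar X_i|\le C\delta$, and the same argument applies to $Y_i$.
\end{proof}

\section{The vanishing diffusion limit}\label{sec:inviscid}

The last proof relies on parabolic smoothing, and its constants degenerate when $\nu$ or $\kappa$ tends to zero. Proposition \ref{prop} and inequality \eqref{eq:dN} remain valid under \eqref{eq:L}. We combine them with an energy estimate.

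\begin{proof}[Proof of Theorem \ref{th:inviscid}]
Take $L=N^{1/200}$, so that $\nu=\nu_*+1/L$ and $\kappa=\kappa_*+1/L$. Keep the notation $v,\sigma$ and set
\[
F=K*E^\omega,\qquad \tilde v=v-F,\qquad \tilde\sigma=\sigma-E^\theta,\qquad \mathcal E=\|\tilde v\|_{L^2}^2+\|\tilde\sigma\|_{L^2}^2 .
\]
By Proposition \ref{prop}, $\|F\|_\infty+\|E^\theta\|_\infty\le CL^{-2}$. Hence
\[
\|v\|_{L^2}+\|\sigma\|_{L^2}\le C(\mathcal E^{1/2}+L^{-2}),\qquad \|u_\ell\|_{L^2}^2\le C(1+\mathcal E).
\]
Let $\Pi=K*\curl$, the orthogonal projection onto divergence-free fields of zero mean. By \eqref{eq:mild}, $\tilde v$ and $\tilde\sigma$ vanish at $t=0$ and satisfy
\begin{align*}
\partial_t\tilde v-\nu\Delta\tilde v&=\Pi\big(-u_\ell\cdot\nabla\tilde v-u_\ell\cdot\nabla F-v\cdot\nabla u+(0,\sigma)\big)+L^{-1}\Delta u,\\
\partial_t\tilde\sigma-\kappa\Delta\tilde\sigma&=-u_\ell\cdot\nabla\tilde\sigma-u_\ell\cdot\nabla E^\theta-v\cdot\nabla\theta+L^{-1}\Delta\theta .
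\end{align*}
We multiply by $\tilde v=\Pi\tilde v$ and by $\tilde\sigma$, and integrate. The first term of each right-hand side disappears because $\dv u_\ell=0$. After an integration by parts, the two terms containing $F$ and $E^\theta$ contribute at most
\[
CL^{-2}\|u_\ell\|_{L^2}\big(\|\nabla\tilde v\|_{L^2}+\|\nabla\tilde\sigma\|_{L^2}\big)\le\nu\|\nabla\tilde v\|_{L^2}^2+\kappa\|\nabla\tilde\sigma\|_{L^2}^2+CL^{-3}(1+\mathcal E),
\]
where we used $\nu,\kappa\geq1/L$. The remaining terms contribute at most $C(\mathcal E^{1/2}+L^{-1})\mathcal E^{1/2}$. Therefore $\mathcal E'\le C\mathcal E+CL^{-2}$, and $\mathcal E\le CL^{-2}$ on $[0,T]$. By \eqref{eq:dN}, $d_N\le C/L$, as claimed.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Anderson} C.~R. Anderson. A vortex method for flows with slight density variations. \emph{J. Comput. Phys.} 61, 1985.

\bibitem{APD} N.~Ayi and N.~Pouradier Duteil. Mean-field and graph limits for collective dynamics models with time-varying weights. \emph{J. Differential Equations} 299, 2021.

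\bibitem{BCH} I.~Ben Porat, J.~A. Carrillo and A.~Holzinger. Well-posedness and mean-field limit of discontinuous weighted dynamics via the relative entropy method. arXiv:2603.03629, 2026.

\bibitem{BCJ} I.~Ben Porat, J.~A. Carrillo and P.-E. Jabin. Singular flows with time-varying weights. Preprint, 2025.

\bibitem{CD} J.~R. Cannon and E.~DiBenedetto. The initial value problem for the Boussinesq equations with data in $L^p$. In \emph{Lecture Notes in Math.} 771, Springer, 1980.

\bibitem{Chorin} A.~J. Chorin. Numerical study of slightly viscous flow. \emph{J. Fluid Mech.} 57, 1973.

\bibitem{DP} D.~D\"urr and M.~Pulvirenti. On the vortex flow in bounded domains. \emph{Comm. Math. Phys.} 85, 1982.

\bibitem{FOS} F.~Flandoli, C.~Olivera and M.~Simon. Uniform approximation of 2 dimensional Navier--Stokes equation by stochastic interacting particle systems. \emph{SIAM J. Math. Anal.} 52, 2020.

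\bibitem{FMT} C.~Foias, O.~Manley and R.~Temam. Attractors for the B\'enard problem: existence and physical bounds on their fractal dimension. \emph{Nonlinear Anal.} 11, 1987.

\bibitem{FLLLT} E.~Fourni\'e, J.-M. Lasry, J.~Lebuchoux, P.-L. Lions and N.~Touzi. Applications of Malliavin calculus to Monte Carlo methods in finance. \emph{Finance Stoch.} 3, 1999.

\bibitem{FHM} N.~Fournier, M.~Hauray and S.~Mischler. Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16, 2014.

\bibitem{FJ} N.~Fournier and B.~Jourdain. Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem{GS} A.~F. Ghoniem and F.~S. Sherman. Grid-free simulation of diffusion using random walk methods. \emph{J. Comput. Phys.} 61, 1985.

\bibitem{Goodman} J.~Goodman. Convergence of the random vortex method. \emph{Comm. Pure Appl. Math.} 40, 1987.

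\bibitem{GLM} A.~Guillin, P.~Le Bris and P.~Monmarch\'e. Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems. \emph{J. Eur. Math. Soc.} 27, 2025.

\bibitem{GQS} Z.~Guo, Z.~Qian and Z.~Shen. Random vortex and expansion-rate model for Oberbeck--Boussinesq fluid flows. arXiv:2410.02923, 2024.

\bibitem{JW} P.-E. Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214, 2018.

\bibitem{LQX} J.~Li, Z.~Qian and M.~Xu. Twin Brownian particle method for the study of Oberbeck--Boussinesq fluid flows. arXiv:2303.17260, 2023.

\bibitem{Long} D.-G. Long. Convergence of the random vortex method in two dimensions. \emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti. Hydrodynamics in two dimensions and vortex theory. \emph{Comm. Math. Phys.} 84, 1982.

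\bibitem{ORT} C.~Olivera, A.~Richard and M.~Toma\v{s}evi\'c. Quantitative particle approximation of nonlinear Fokker--Planck equations with singular kernel. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24, 2023.

\bibitem{Osada} H.~Osada. Propagation of chaos for the two dimensional Navier--Stokes equation. \emph{Proc. Japan Acad. Ser. A} 62, 1986.

\bibitem{PD} N.~Pouradier Duteil. Mean-field limit of collective dynamics with time-varying weights. \emph{Netw. Heterog. Media} 17, 2022.

\bibitem{Stroock} D.~W. Stroock. On certain systems of parabolic equations. \emph{Comm. Pure Appl. Math.} 23, 1970.

\end{thebibliography}

\end{document}
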